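\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\vf{\varphi}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[On the analytic systole and the heat equation]
{On the analytic systole and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballmann, Matthiesen, and Mondal determined when the analytic systole of a complete
Riemannian surface of finite type is strictly larger than the bottom of the spectrum
of its universal cover.
We give a short proof of their theorem, based on the spectral theorem
and the local Harnack inequality for the heat equation.
The proof works in all dimensions, which answers a question of theirs.
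For closed manifolds, it also bounds the gap from below
in terms of dimension, diameter, and Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

The topology of a surface limits the number of its small eigenvalues.
For closed hyperbolic surfaces of genus $g$,
Otal and Rosas \cite{OR} showed that $[0,1/4]$ contains no more than $2g-2$ of them.
Ballmann, Matthiesen, and Mondal found a threshold which plays the role of $1/4$
for arbitrary metrics.
For a Riemannian surface $S$, it is the \emph{analytic systole}
\begin{equation}\label{anasy}
  \Lambda(S)=\inf_F\lambda_0(F).
\end{equation}
Here $F$ ranges over the smoothly bounded closed discs, annuli, and cross caps (M\"obius strips)
in the interior $\mathring S$ of $S$,
and $\lambda_0(F)$ is the first Dirichlet eigenvalue of $F$.
Suppose that $S$ is complete, connected, and of \emph{finite type},
that is, diffeomorphic to a compact surface, possibly with boundary,
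minus finitely many interior points.
If $\chi(S)<0$, then $[0,\Lambda(S)]$ contains at most $-\chi(S)$ eigenvalues of $S$,
by \cite{BMM1,BMM2}.

A theorem of Brooks \cite{Br} shows that $\Lambda(S)$ is at least $\lambda_0(\tilde S)$,
the bottom of the spectrum of the universal cover.
The main theorem of \cite{BMM} says when it is strictly larger.
Our purpose is to prove that theorem in a simpler way.

We fix some conventions.
Apart from $S$ and compact domains, manifolds are connected and have no boundary.
This includes covering spaces.
They need not be complete.
The Laplacian $\Delta\ge0$ of a Riemannian manifold $M$
is the Friedrichs extension from $C^\infty_c(M)$, with form domain $H^1_0(M)$.
We write $\lambda_0(M)$ and $\lambda_{\ess}(M)\in[0,\infty]$
for the infima of its spectrum and its essential spectrum.
Thus $\lambda_0(M)$ is the infimum of the Rayleigh quotients
$\|\nabla\vf\|^2/\|\vf\|^2$ on $H^1_0(M)$, where $\|\cdot\|$ is the $L^2$-norm.
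For $S$ and $\tilde S$, these notions refer to the interior,
which amounts to the Dirichlet boundary condition.

A \emph{compact domain} $F\subseteq M$ is a compact connected submanifold of codimension zero
with smooth non-empty boundary.
Its \emph{ground state} is its non-negative first Dirichlet eigenfunction of norm one,
extended by zero to $M$.
Finite cyclic groups, including the trivial one, count as cyclic.

\subsection{Statement of results}
The following is the main theorem of \cite{BMM}.

\begin{thm}[Ballmann, Matthiesen, Mondal]\label{main}
Let $S$ be a complete connected Riemannian surface of finite type,
with or without boundary, and suppose that $\pi_1(S)$ is not cyclic.
Then
\begin{equation*}
  \Lambda(S)>\lambda_0(\tilde S)
  \quad\Longleftrightarrow\quad
  \lambda_{\ess}(S)>\lambda_0(\tilde S).
\end{equation*}
\end{thm}

For compact $S$, the essential spectrum is empty, and so both inequalities hold.
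The substance of the theorem is the implication from right to left,
and we prove it in any dimension.
For a Riemannian manifold $M$, set
\begin{equation}\label{lamcyc}
  \Lambda_{\cyc}(M)=\inf_F\lambda_0(F),
\end{equation}
where $F$ ranges over the compact domains in $M$
for which the image of $\pi_1(F)$ in $\pi_1(M)$ is cyclic.
Clearly $\Lambda(S)\ge\Lambda_{\cyc}(\mathring S)$.

\begin{thm}\label{general}
Let $M$ be a Riemannian manifold such that $\pi_1(M)$ is finitely generated and not cyclic.
If $\lambda_{\ess}(M)>\lambda_0(\tilde M)$, then $\Lambda_{\cyc}(M)>\lambda_0(\tilde M)$.
\end{thm}

The last question in \cite{BMM} asks for a strict inequality in higher dimensions,
with tubular neighborhoods of essential simple loops as competitors.
These have cyclic fundamental group, so Theorem \ref{general} gives an answer.
For closed manifolds, the argument also yields an explicit gap.

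\begin{thm}\label{explicit}
Let $M$ be a closed Riemannian manifold of dimension $m$ and diameter $D$
with $\Ric\ge-k$, where $k\ge0$.
If $\pi_1(M)$ is not cyclic, then
\begin{equation*}
  \Lambda_{\cyc}(M)\ge\lambda_0(\tilde M)+\frac{e^{-8D\sqrt{mk}}}{4^{m+4}D^2}.
\end{equation*}
\end{thm}

\subsection{Main argument and earlier work}
The proof in \cite{BMM} starts from a sequence of subsurfaces $F_n$
with $\lambda_0(F_n)\to\lambda_0(\tilde S)$.
Their ground states are lifted to cyclic quotients of $\tilde S$ and are shown to subconverge
to a non-zero eigenfunction which vanishes on an open set, contrary to unique continuation.
Most of the work goes into the existence of this limit,
since the quotient depends on $n$ and the lifts might disperse or escape.
This takes isoperimetric inequalities, a refined Cheeger inequality,
Morse theory of ground states, an auxiliary hyperbolic metric, an inradius estimate,
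and a finiteness result for isotopy classes of annuli.
Discs, annuli, and cross caps are treated in turn,
and torus and Klein bottle need a separate argument.
The survey \cite{BMM3} outlines the same proof, and we know of no other.
(We could not consult the text of the recent preprint \cite{BP}
on small eigenvalues of negatively curved manifolds.)

We keep three ideas from \cite{BMM}:
to lift the ground state to a cyclic quotient,
to use that the lift vanishes on the other sheets,
and to confine part of its mass by means of the essential spectrum.
However, we estimate each domain $F$ directly and take no limit.
Let $f$ be the lifted ground state
and $\lambda$ be the bottom of the spectrum of the quotient.
If $\lambda_0(F)$ is close to $\lambda$,
then the flow $e^{-t(\Delta-\lambda)}$ hardly moves $f$ in $L^2$.
On the other hand, by the Harnack inequality,
it carries a definite part of $f$ to other sheets, where $f$ is zero.
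Hence $\lambda_0(F)$ cannot be close to $\lambda$.
The Harnack constant belongs to one compact subset of the universal cover
and is therefore the same for all quotients.
None of the tools listed above is needed, there are no cases to distinguish,
and no result of \cite{BMM} enters the proofs.

Elliptic Harnack inequalities, combined with renormalization by positive eigenfunctions,
were used to compare the bottoms of the spectra of covering spaces
by Ballmann, Matthiesen, and Polymerakis \cite{BMP2} and by Polymerakis \cite{Po1,Po2}.
Closest to our argument is the proof of \cite[Theorem 1.1]{Po2},
which also combines a hypothesis on the essential spectrum
with a Harnack constant that is uniform under covering transformations.
The principle that a relatively dense obstacle raises the bottom of the spectrum
is known in other settings as well.
See Huss, Sava, and Woess \cite{HSW} for Markov chains,
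Lenz, Stollmann, and Stolz \cite{LSS} for graphs,
and Stollmann and Stolz \cite{SS}, who also use heat semigroups, for Euclidean domains.

\subsection{Plan of the article}
Section \ref{sechar} recalls the Harnack inequality and applies it to the fibers of coverings.
Section \ref{secgro} bounds the mass of a ground state on a compact set from above and below.
Comparing the two bounds gives Theorems \ref{general} and \ref{main} in Section \ref{secqual}.
Theorem \ref{explicit} is proved in Section \ref{secquan},
and Section \ref{secrem} comments on the hypotheses.
Appendix \ref{app} contains a proof of the elementary case of Brooks's theorem that we use.

\section{Harnack inequalities}\label{sechar}

A \emph{caloric function} on a Riemannian manifold $N$
is a smooth solution $v$ of $\partial_tv+\Delta v=0$ on $(0,\infty)\times N$.
If $f\in L^2(N)$ is non-negative,
then $v(t,\cdot)=e^{-t\Delta}f$ is a non-negative caloric function,
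whether or not $N$ is complete \cite[Chapters 5 and 7]{Gr}.
We need the classical Harnack inequality in its qualitative form only.

\begin{thm}[Harnack inequality]\label{harnack}
For each compact subset $L$ of a Riemannian manifold $N$, there is a constant $C>0$ such that
\begin{equation*}
  v(1,z)\le Cv(2,z')
\end{equation*}
for all $z,z'\in L$ and all non-negative caloric functions $v$ on $N$.
\end{thm}

For a ball which is relatively compact in a coordinate chart, and any two times $0<t_1<t_2$,
this is \cite[Section 7.1, Theorem 10]{Ev}; see also \cite{Mo}.
The version above follows by covering $L$ with a connected union of $r$ such balls
and passing from $z$ to $z'$ in $r$ steps of duration $1/r$.

Let $p\colon\hat M\to M$ be a Riemannian covering, $K\subseteq M$ be compact, and $t,C>0$.
We say that $p$ satisfies \emph{condition $H(K,t,C)$} if, for each $y\in p^{-1}(K)$,
there is a point $y'\ne y$ with $p(y')=p(y)$ such that
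\begin{equation}\label{condh}
  v(t,y)\le Cv(2t,y')
\end{equation}
for all non-negative caloric functions $v$ on $\hat M$.

\begin{lem}\label{sheets}
Suppose that $\pi_1(M)$ is finitely generated, and let $K\subseteq M$ be compact.
Then there is a constant $C>0$ such that every Riemannian covering $p\colon\hat M\to M$
with more than one sheet satisfies $H(K,1,C)$.
\end{lem}

\begin{proof}
Let $\pi\colon\tilde M\to M$ be the universal covering
and $\Sigma$ be a finite generating set of its group $\Gamma$ of covering transformations.
Choose a compact set $L_0\subseteq\tilde M$ with $\pi(L_0)\supseteq K$,
and let $C$ be the constant of Theorem \ref{harnack} for
\begin{equation*}
  L=L_0\cup\bigcup_{\gamma\in\Sigma}\gamma L_0\subseteq\tilde M.
\end{equation*}
Given $p$ and $y\in p^{-1}(K)$, pick $z\in L_0$ with $\pi(z)=p(y)$.
Let $q\colon\tilde M\to\hat M$ be the Riemannian covering with $p\circ q=\pi$ and $q(z)=y$.
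The fibers of $q$ are the orbits of a subgroup of $\Gamma$.
This subgroup is proper since $p$ has more than one sheet,
and so it misses some $\gamma\in\Sigma$.
As $\Gamma$ acts freely, $y'=q(\gamma z)$ differs from $y$, whereas $p(y')=p(y)$.
Now apply Theorem \ref{harnack} to the lift of $v$ under $q$ and the points $z,\gamma z\in L$.
\end{proof}

\section{On the mass of the ground state}\label{secgro}

The upper bound is the main step.

\begin{lem}\label{upper}
Let $p\colon\hat M\to M$ be a Riemannian covering which satisfies $H(K,t,C)$.
Let $F\subseteq M$ be a compact domain over which $p$ has a continuous section $\sigma$.
Then the ground state $\vf$ of $F$ satisfies
\begin{equation*}
  \int_K\vf^2\le(4C^2+2)\,t\,\big(\lambda_0(F)-\lambda_0(\hat M)\big).
\end{equation*}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_0(\hat M)$.
Let $f=\vf\circ p$ on $\sigma(F)$ and $f=0$ elsewhere on $\hat M$.
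Since $p\colon\sigma(F)\to F$ is an isometry of compact domains,
$f$ is a non-negative continuous function in $H^1_0(\hat M)$
with $\|f\|=1$ and $\|\nabla f\|^2=\lambda_0(F)$.
For $s>0$, set
\begin{equation*}
  u_s=e^{-s(\Delta-\lambda)}f
  \quad\text{and}\quad
  w_s=u_s-f.
\end{equation*}
We have $\Delta-\lambda\ge0$ on $\hat M$, and $(1-e^{-a})^2\le1-e^{-a}\le a$ for $a\ge0$.
Hence the spectral theorem gives
\begin{equation}\label{slow}
  \|w_s\|^2\le s\big(\|\nabla f\|^2-\lambda\|f\|^2\big)=s\big(\lambda_0(F)-\lambda\big).
\end{equation}

Let $x\in F\cap K$ and $y=\sigma(x)$, and choose $y'$ according to $H(K,t,C)$.
The only point of $\sigma(F)$ above $x$ is $y$, and so $f(y')=0$.
We apply \eqref{condh} to $v(s,\cdot)=e^{-s\Delta}f=e^{-\lambda s}u_s$.
Since $\lambda\ge0$, this yields
\begin{equation*}
  u_t(y)\le Ce^{-\lambda t}u_{2t}(y')\le Cu_{2t}(y')=Cw_{2t}(y').
\end{equation*}
Therefore
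\begin{equation*}
  0\le\vf(x)=u_t(y)-w_t(y)\le Cw_{2t}(y')-w_t(y),
\end{equation*}
and in particular
\begin{equation*}
  \vf(x)^2\le\sum_{z\in p^{-1}(x)}\big(2C^2w_{2t}(z)^2+2w_t(z)^2\big).
\end{equation*}
The right hand side does not involve the choice of $y'$,
and its integral over $M$ is $2C^2\|w_{2t}\|^2+2\|w_t\|^2$.
Since $\vf$ vanishes outside $F$, the assertion follows from \eqref{slow}.
\end{proof}

The lower bound is a standard property of functions with energy below the essential spectrum.
For closed $M$ it is trivial, with $K=M$ and $\ve=1$.

\begin{lem}\label{lower}
Let $0\le\nu<\lambda_{\ess}(M)$.
Then there are a compact set $K\subseteq M$ and an $\ve>0$ such that $\int_K\vf^2\ge\ve^2$
for all $\vf\in H^1_0(M)$ with $\|\vf\|=1$ and $\|\nabla\vf\|^2\le\nu$.
\end{lem}

\begin{proof}
Fix $\mu$ with $\nu<\mu<\lambda_{\ess}(M)$, and define $\ve>0$ by $4\ve^2=1-\nu/\mu$.
The spectral projection $P$ of $\Delta$ for $[0,\mu]$ has finite rank.
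Let $\psi_1,\dots,\psi_n$ be an orthonormal basis of its image,
and choose a compact set $K$ with $\sum_i\int_{M\setminus K}\psi_i^2\le\ve^2$.

For $\vf$ as in the statement, we have $\nu\ge\|\nabla\vf\|^2\ge\mu(1-\|P\vf\|^2)$,
so that $\|P\vf\|\ge2\ve$.
The Schwarz inequality gives $\|P(1_{M\setminus K}\vf)\|\le\ve$.
Hence $\|1_K\vf\|\ge\|P(1_K\vf)\|\ge\ve$.
\end{proof}

\section{Qualitative estimates of the gap}\label{secqual}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $\nu$ with $\lambda_0(\tilde M)<\nu<\lambda_{\ess}(M)$.
Take $K$ and $\ve$ from Lemma \ref{lower}, and then $C$ from Lemma \ref{sheets}.

Let $F$ be a compact domain with $\lambda_0(F)\le\nu$
such that the image $G$ of $\pi_1(F)$ in $\pi_1(M)$ is cyclic.
Let $p\colon\hat M\to M$ be the Riemannian covering associated with $G$.
By the lifting criterion, $p$ has a section over $F$.
It has more than one sheet because $\pi_1(M)$ is not cyclic,
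and hence it satisfies $H(K,1,C)$.
Since $\pi_1(\hat M)\cong G$ is cyclic,
we have $\lambda_0(\hat M)\ge\lambda_0(\tilde M)$ by Lemma \ref{cyclic}.
Lemmas \ref{lower} and \ref{upper}, applied to the ground state $\vf$ of $F$, now give
\begin{equation*}
  \ve^2\le\int_K\vf^2\le(4C^2+2)\big(\lambda_0(F)-\lambda_0(\tilde M)\big).
\end{equation*}
As $\nu$, $\ve$, and $C$ do not depend on $F$, we conclude that
\begin{equation*}
  \Lambda_{\cyc}(M)
  \ge\min\Big\{\nu,\;\lambda_0(\tilde M)+\frac{\ve^2}{4C^2+2}\Big\}
  >\lambda_0(\tilde M).
  \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The group $\pi_1(\mathring S)=\pi_1(S)$ is finitely generated and not cyclic.
If $\lambda_{\ess}(S)>\lambda_0(\tilde S)$,
then Theorem \ref{general} for $M=\mathring S$ gives
$\Lambda(S)\ge\Lambda_{\cyc}(\mathring S)>\lambda_0(\tilde S)$.

As observed in \cite{BMM}, the converse follows from $\Lambda(S)\le\lambda_{\ess}(S)$.
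We include the standard argument.
We may assume that $\lambda_{\ess}(S)<\infty$.
Then there is an $L^2$-orthonormal sequence $\vf_n\in H^1_0(\mathring S)$
with $\|\nabla\vf_n\|^2\to\lambda_{\ess}(S)$.
By Rellich's theorem, $\vf_n\to0$ in $L^2$ over each compact subset of $S$.
In particular, $S$ is not compact.
Being of finite type, $S$ contains a compact set $K\supseteq\partial S$
whose complement is a finite disjoint union of open annuli $A_j$.
Each $A_j$ is exhausted by closed annuli, so that $\lambda_0(A_j)\ge\Lambda(S)$.
Let $\eta\colon S\to[0,1]$ be smooth, zero near $K$, and one outside a compact set.
Then $\eta\vf_n|_{A_j}\in H^1_0(A_j)$ and $\|\eta\vf_n\|\to1$, and
\begin{equation*}
  \Lambda(S)^{1/2}\|\eta\vf_n\|
  \le\|\nabla(\eta\vf_n)\|
  \le\|\nabla\vf_n\|+\|\vf_n\nabla\eta\|
  \to\lambda_{\ess}(S)^{1/2}.
  \qedhere
\end{equation*}
\end{proof}

\section{Quantitative estimates of the gap}\label{secquan}

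Under a curvature bound, Theorem \ref{harnack} can be replaced by the inequality
of Li and Yau \cite{LY}; see also \cite[Section 5.3]{Da}.
We use it in the following form, whose constants are not optimal.
If $N$ is complete of dimension $m$ with $\Ric\ge-k$, where $k\ge0$,
then every non-negative caloric function $v$ on $N$ satisfies
\begin{equation}\label{liyau}
  v(t,y)\le2^m\exp\Big(\frac{d(y,y')^2}{2t}+2mkt\Big)v(2t,y')
\end{equation}
for all $t>0$ and $y,y'\in N$.

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $F$ be a domain as in \eqref{lamcyc}
and $p\colon\hat M\to M$ be the covering associated with the image of $\pi_1(F)$.
As before, $p$ has more than one sheet and a section over $F$,
and $\lambda_0(\hat M)\ge\lambda_0(\tilde M)$.

For $y\in\hat M$, let $y'$ be a nearest other point of the fiber through $y$,
and set $d=d(y,y')$.
The midpoint of a minimal geodesic from $y$ to $y'$
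is within distance $D$ of some point $y''$ of this fiber.
If $d>2D$, then $y''\ne y$ and $d(y,y'')\le d/2+D<d$, which is impossible.
Hence $d\le2D$.

Set $a=D\sqrt{mk}$ and $t=D^2/(1+a)$.
Then $d^2/2t\le2+2a$ and $2mkt\le2a$.
By \eqref{liyau} on $\hat M$, the covering satisfies $H(M,t,C)$ with $C=2^me^{2+4a}$.
Lemma \ref{upper} gives
\begin{equation*}
  1\le(4C^2+2)\,t\,\big(\lambda_0(F)-\lambda_0(\tilde M)\big).
\end{equation*}
Finally, $t\le D^2$ and $4C^2+2\le\frac92C^2\le4^{m+4}e^{8a}$, since $\frac92e^4<4^4$.
\end{proof}

\section{Remarks}\label{secrem}

\subsection{On amenable subgroups}
In the proofs of Theorems \ref{general} and \ref{explicit},
we used only two properties of the image $G$ of $\pi_1(F)$:
it is a proper subgroup of $\pi_1(M)$,
and $\lambda_0(G\backslash\tilde M)\ge\lambda_0(\tilde M)$.
By \cite{BMP1}, a normal Riemannian covering with amenable covering group
preserves the bottom of the spectrum.
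Hence both estimates extend to all compact domains $F$
for which $G$ is a proper amenable subgroup.

\subsection{On the diameter}
The gap in Theorem \ref{explicit} has no positive lower bound
in terms of curvature, topology, and volume alone.
Indeed, it is shown in \cite{BMM} that the analytic systole of closed hyperbolic surfaces $S$
tends to $\lambda_0(\tilde S)=1/4$ as their systole tends to zero.

\appendix
\section{On $\lambda_0$ under cyclic coverings}\label{app}

The next lemma is a special case of the theorem of Brooks \cite{Br},
as extended in \cite{BMP1}; compare also the appendix of \cite{BMM}.
The proof is an averaged form of the usual cutoff argument.

\begin{lem}\label{cyclic}
If $N$ is a Riemannian manifold with cyclic fundamental group,
then $\lambda_0(\tilde N)\le\lambda_0(N)$.
\end{lem}

\begin{proof}
Let $f\in C^\infty_c(N)$ with $\|f\|=1$, and let $\tilde f$ be its lift to $\tilde N$.
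We must show that $\lambda_0(\tilde N)\le\|\nabla f\|^2$.
If $\pi_1(N)$ is finite,
then $\tilde f$ has compact support and the same Rayleigh quotient as $f$.

Otherwise let $\gamma$ generate the group of covering transformations.
By de Rham's theorem, there is a closed one-form $\omega$ on $N$
whose lift to $\tilde N$ has a primitive $\theta$ with $\theta\circ\gamma=\theta+1$.
For $\chi\in C^\infty_c(\R)$ with $\int\chi^2=1$,
the functions $f_s=\chi(\theta+s)\tilde f$ have compact support in $\tilde N$.
As $z$ runs through a fiber and $s$ through $[0,1)$,
the number $\theta(z)+s$ takes each real value exactly once.
Hence $\int_0^1\|f_s\|^2\,ds=1$, and therefore
\begin{align*}
  \lambda_0(\tilde N)
  \le\int_0^1\|\nabla f_s\|^2\,ds
  &=\int_N\int_\R|\chi(r)\,df+\chi'(r)f\omega|^2\,dr \\
  &=\|\nabla f\|^2+\|f\omega\|^2\int_\R(\chi')^2,
\end{align*}
where the mixed term vanishes because $\int\chi\chi'=0$.
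Replacing $\chi(r)$ by $\delta^{1/2}\chi(\delta r)$ and letting $\delta\to0$
removes the last term.
\end{proof}

\end{document}
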